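# Knudsen effect in superfluid mixtures of helium isotopes beyond the relaxation-time model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of a classical ³He–⁴He superfluid mixture in a volume filled with macroparticles, without a model collision operator and with phonon scattering by the macroparticles retained. The stationarity condition is $T\nabla n_3+\eta n_3\nabla T+\beta S_{ph}\nabla T=0$. For the Boltzmann operator of the impuritons and the leading-order impuriton–phonon operator, the solution is shown to be a positive superposition of Maxwellians. This gives explicit two-sided bounds on $\eta$ at all collision frequencies. We also prove that $\eta$ increases strictly from $1/2$ to $1$ with either frequency. The drag coefficient $\beta$ is found for an arbitrary phonon–phonon operator. It vanishes in the strict Knudsen limit, so the known phonon correction to the Knudsen relation is only an intermediate asymptotic law.

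## I. Introduction

A temperature difference across a powder filled with a superfluid mixture produces a difference in ³He concentration. Two mechanisms contribute at classical temperatures. The gas of impuritons undergoes thermal transpiration, and it is also pushed towards the cold side by the phonons.

The powder is usually represented by immobile heavy particles (macrons). Mason, Evans and Watson [1] applied this dusty gas model to thermal transpiration within Chapman–Enskog theory, and it was used for impuritons in Ref. [2]. Chervanyov [3] included the phonons. He replaced the collision operators by a Bhatnagar–Gross–Krook (BGK) model, dropped the phonon–macron collisions, and obtained

$$T\nabla n_3+\eta_{BGK}\,n_3\nabla T+S_{ph}\nabla T=0. \tag{1}$$

Its Knudsen limit is

$$\nabla\left(n_3\sqrt T+\tfrac27S_{ph}\sqrt T\right)=0. \tag{2}$$

Here $n_3$ is the impuriton density and $S_{ph}$ is the phonon entropy per unit volume.

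Baym, Beck and Pethick [4,5] later developed the microscopic transport theory of the mixture without macrons. They showed that phonons act on impuritons through a Fokker–Planck operator, and described how phonon momentum is shared between ³He and the walls. Impuriton–impuriton collisions were treated there either as fast or by a relaxation time. For a simple gas, thermal transpiration has been established rigorously from the Boltzmann equation at large Knudsen numbers [6].

In this work we find the counterpart of (1) for the microscopic operators, with proved error bounds throughout the transition from the Knudsen to the hydrodynamic regime. Expansions over Maxwellians are an established tool of kinetic theory [7]. The step that we have not found in earlier work is that the linearized hard-sphere operator preserves the *positivity* of such an expansion in the vector sector.

Section II gives the stationarity condition for arbitrary collision operators. Section III introduces the microscopic operators and establishes two properties of the solution. Section IV derives the results for $\eta$ and $\beta$ and discusses their experimental meaning. Section V is a summary.

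## II. Solution of the kinetic equations for arbitrary collision operators

We consider a dilute nondegenerate mixture without rotons, to first order in the gradients, which point along $z$. The spectra are $p_3^2/2m^*$ and $cp_4$, and the macrons are rigid spheres of radius $R$ and density $N$. Put

$$p=p_3/\sqrt{2m^*T},\qquad y=p^2,\qquad q=cp_4/T,\qquad v_T=\sqrt{2T/m^*}.$$

The normal densities are $\rho_3=m^*n_3$ and $\rho_{ph}=TS_{ph}/c^2$. The deviations from local equilibrium are written as

$$\delta f_3=f_3^0\,p_{3z}\phi_3(p)/T,\qquad \delta f_4=f_4^0(1+f_4^0)\,p_{4z}\phi_4(q)/T .$$

Let $\langle\cdot\rangle$ be the average over

$$dm=Z^{-1}p^4e^{-p^2}dp,\qquad Z=3\sqrt\pi/8,$$

and let $\langle\cdot\rangle_4$ be the average with weight $q^4f_4^0(1+f_4^0)$. The drift velocities are then $\langle\phi_3\rangle$ and $\langle\phi_4\rangle_4$. We shall need

$$\langle p^{-3}\rangle=\langle p^{-1}\rangle=\frac1{2Z},\quad \langle p\rangle=\frac1Z,\quad \langle p^2\rangle=\frac52,\quad \langle p^3\rangle=\frac3Z .$$

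For $\Phi=(\phi_3,\phi_4)$ and every test pair $\Psi=(\psi_3,\psi_4)$, the kinetic equations read

$$\mathcal D(\Phi,\Psi)=-\left\langle\left[T\partial_zn_3+(y-\tfrac32)n_3\partial_zT\right]\psi_3\right\rangle-S_{ph}\partial_zT\,\langle\psi_4\rangle_4, \tag{3}$$

$$\mathcal D=\mathcal D_{33}+\mathcal D_{34}+\mathcal D_{44}+\rho_3\nu_K\langle p\phi_3\psi_3\rangle+\rho_{ph}\langle\nu_M\phi_4\psi_4\rangle_4 .$$

Here $\nu_K=\pi R^2Nv_T$, and $\nu_M(q)$ is the transport frequency of phonon–macron collisions. The collision forms $\mathcal D_{ij}$ are symmetric and nonnegative. By momentum conservation they vanish on a common drift $\Phi=(1,1)$. We assume that the transport coefficients are finite, that is, that the terms on the right of (3) are bounded in the norm defined by $\mathcal D$.

As in Herring's treatment of phonon drag [8], we use reciprocity. Let $U=(u_3,u_4)$ solve

$$\mathcal D(U,\Psi)=\langle\psi_3\rangle , \tag{4}$$

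so that $\langle u_3\rangle=\mathcal D(U,U)>0$. Setting $\Psi=U$ in (3) gives the impuriton drift $\langle\phi_3\rangle$. It vanishes exactly when

$$T\nabla n_3+\eta\,n_3\nabla T+\beta S_{ph}\nabla T=0,\qquad \eta=\frac{\langle yu_3\rangle}{\langle u_3\rangle}-\frac32,\quad \beta=\frac{\langle u_4\rangle_4}{\langle u_3\rangle}. \tag{5}$$

The remaining condition, zero total mass flow, only fixes the superfluid velocity.

When $\nu_M=0$, as in Ref. [3], the index $\eta$ can be bounded without knowing the collision operators. Put $u=u_3/\langle u_3\rangle$ and take $\Psi=U/\langle u_3\rangle-(1,1)$ in (4). Nonnegativity of the collision forms gives

$$\langle pu(u-1)\rangle\le0 .$$

Let $u_0=2Z/p$ and $h=u-(1+u_0)/2$. Then $\langle h\rangle=0$ and $\langle pu_0(u-1)\rangle=0$, so the inequality becomes

$$\langle ph^2\rangle\le\tfrac14\langle p(1-u_0)^2\rangle=\tfrac14(Z^{-1}-2Z).$$

Now $\eta-\frac34=\langle(y-2)h\rangle$ and $\langle(y-2)^2/p\rangle=1/Z$. The Schwarz inequality yields

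$$\left|\eta-\frac34\right|\le\frac12\sqrt{\frac{64}{9\pi}-2}<0.257 . \tag{6}$$

This constant is optimal. Take any $u$ with $\langle u\rangle=1$ and $d=-\langle pu(u-1)\rangle>0$, and put $\ell=pu-\langle pu\rangle$. For

$$\mathcal D_{33}=\rho_3\nu_K\langle\ell\phi_3\rangle\langle\ell\psi_3\rangle/d,\qquad \mathcal D_{34}(\Phi,\Phi)\propto(\langle\phi_3\rangle-\langle\phi_4\rangle_4)^2,$$

the solution of (4) is proportional to $(u,1)$. The choice $h\propto(y-2)/p$ then approaches equality in (6). In particular, the conservation laws and the H-theorem do not by themselves imply $1/2\le\eta\le1$.

## III. Analysis of the solution for the microscopic collision operators

From now on $\nu_M$ is retained. The phonon–phonon form is $\rho_{ph}\langle\psi_4\mathcal P\phi_4\rangle_4$, where $\mathcal P\ge0$ is any self-adjoint operator with $\mathcal P1=0$.

### A. The operators

The momentum $\mathbf k$ transferred in an impuriton–phonon collision is small compared with $p_3$, and the phonon energy changes little. Both relative changes are of order $(T/m^*c^2)^{1/2}$. Following Ref. [5] we keep the leading order. This is the only approximation made to the impuriton–phonon collision integral.

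The change of $p_{3z}\phi_3+p_{4z}\phi_4$ in a collision is then $\mathbf k\cdot[\nabla_{\mathbf p}(p_z\phi_3)-\hat{\mathbf z}\phi_4]$. Squaring it and averaging over the direction of $\mathbf k$ and over the Maxwellian gives

$$\mathcal D_{34}(\Phi,\Phi)=\rho_3\nu_{34}\left[\tfrac12\langle\phi_3'^2\rangle+\langle\phi_3^2\rangle-\langle\phi_3\rangle^2\right]+\rho_{ph}\left\langle\nu_{43}\,(\phi_4-\langle\phi_3\rangle)^2\right\rangle_4 . \tag{7}$$

Here $\nu_{43}(q)\propto n_3q^4$ is the transport frequency of a phonon, and $\rho_3\nu_{34}=\rho_{ph}\langle\nu_{43}\rangle_4$. The square bracket is the form of the operator

$$\mathcal Ff=-\tfrac12f''-(2/p-p)f'+f-\langle f\rangle .$$

Slow impuritons scatter isotropically with a constant cross-section [5], like hard spheres. Let $\Sigma$ be the spin-averaged cross-section. In units of $n_3\Sigma v_T/\sqrt\pi$, Hilbert's form of the linearized operator [9] is

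$$\nu_0g-\frac1\pi\int\left(\frac{2e^{l^2}}{\varrho}-\varrho\right)e^{-p'^2}g(\mathbf p')\,d^3p',\qquad \varrho=|\mathbf p-\mathbf p'|,\quad l=\frac{|\mathbf p\times\mathbf p'|}{\varrho},$$

with

$$\nu_0(y)=e^{-y}+(2y+1)\int_0^1e^{-t^2y}dt=2+\int_0^1(1-e^{-ty})\frac{1-t}{2t^{3/2}}\,dt . \tag{8}$$

Its projection on $g=p_z\phi(p)$ is classical [10]. Let $p_<$ and $p_>$ be the smaller and larger of $p,p'$, and let $\mu$ be the cosine of the angle between the momenta. The substitution $\varrho=t+(p_>^2-p_<^2+t^2)^{1/2}$, $|t|\le p_<$, gives $l^2=p_<^2-t^2$ and

$$\int_{-1}^1\frac{\mu e^{l^2}}{\varrho}d\mu=\frac{2H(p_<)}{p_<^2p_>^2},\qquad \int_{-1}^1\mu\varrho\,d\mu=-\frac{2p_<}3+\frac{2p_<^3}{15p_>^2},$$

where

$$H(r)=\int_0^r(r^2-2t^2)e^{r^2-t^2}dt,\qquad H'(r)=r^2+2r^4\int_0^1e^{(1-t^2)r^2}dt .$$

The operator annihilates $p_z$, so it maps $p_z\phi$ to $p_zZ\,\mathcal C\phi$, with

$$\mathcal C\phi=\int k(p,p')[\phi(p)-\phi(p')]\,dm(p'),\qquad k=\frac4{3p_>}+\frac1{p_>^3}\left[\frac{8H(p_<)}{p_<^3}-\frac{4p_<^2}{15}\right]. \tag{9}$$

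The last bracket equals $\frac83+\frac{44}{15}p_<^2+\dots$, and all its Taylor coefficients are positive. Hence *$k$ is positive, increasing in $p_<$ and decreasing in $p_>$.*

Introduce the dimensionless frequencies and the total operator,

$$\gamma_3=\frac{3n_3\Sigma v_T}{8\nu_K},\qquad \gamma_4=\frac{\nu_{34}}{\nu_K},\qquad \mathcal A=\gamma_3\mathcal C+\gamma_4\mathcal F .$$

The bilinear form of $\mathcal A$ is

$$\mathcal E(f,g)=\frac12\iint\kappa\,\Delta f\,\Delta g\,dm\,dm'+\frac{\gamma_4}2\langle f'g'\rangle,\qquad\kappa=\gamma_3k+\gamma_4, \tag{10}$$

where $\Delta f=f(p)-f(p')$.

By (7), the phonons enter the impuriton part of (4) only through a term independent of $p$. The problem therefore separates. The function $u_3$ is proportional to the solution $\phi$ of

$$(\mathcal A+p)\phi=1, \tag{11}$$

and

$$\eta+\tfrac32=Q\equiv\frac{\langle y\phi\rangle}{\langle\phi\rangle},\qquad \beta=\left\langle(\mathcal P+\nu_{43}+\nu_M)^{-1}\nu_{43}\right\rangle_4 . \tag{12}$$

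Equations such as (11) are understood weakly, in the space where $\mathcal E(f,f)+\langle pf^2\rangle$ is finite. Smooth functions with compact support in $(0,\infty)$ are dense in this space. By the Riesz theorem there is a unique solution for each right-hand side in $L^2(dm/p)$.

### B. Expansion over Maxwellians

Let $\sigma>0$ and $a=1+\sigma$. Then

$$Z\mathcal Ce^{-\sigma y}=\nu_0e^{-\sigma y}-G_1-G_2,$$

$$G_1=\frac4{ap^3}\int_0^pH'(r)e^{-ar^2}dr,\qquad G_2=\frac{\nu_0'(ay)}{a^2}=\frac1{a^2}\int_0^1(1-t^2)e^{-at^2y}dt . \tag{13}$$

The term $G_1$ comes from the part of (9) containing $H$, after an integration by parts. The term $G_2$ comes from the convolution with $\varrho$, on writing $p_z'e^{-ap'^2}$ as a derivative of a Gaussian.

We write both as Laplace transforms in $y$, with variable $s$, and put $t=s-\sigma$. Inserting $H'$ and removing the factor $y$ by an integration by parts in $s$, we find

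$$G_1=\frac4a\int_0^a\left[\frac{\sqrt s}{2a^{3/2}}+\frac{\partial}{\partial s}\left(s^{3/2}\int_{\sqrt{\max(t,0)}}^1\frac{d\theta}{(\sigma+\theta^2)^{5/2}}\right)\right]e^{-sy}ds .$$

The inner integrand has the primitive $\theta(3\sigma+2\theta^2)/[3\sigma^2(\sigma+\theta^2)^{3/2}]$. Therefore

$$G_1=\frac2{a\sigma^2}\int_0^a(Y-X\,1_{t>0})\,e^{-sy}ds,\qquad G_2=\int_0^a\frac{1-t}{2a^{7/2}\sqrt s}\,e^{-sy}ds,$$

where $X=(s+t)/\sqrt t$ and $Y=(1+a)\sqrt{s/a}$. Together with (8) this gives

$$Z\mathcal Ce^{-\sigma y}=\left(2-\frac4{3a}-\frac2{3a^2}\right)e^{-\sigma y}+\int_0^aJ(s)\,(e^{-\sigma y}-e^{-sy})\,ds, \tag{14}$$

$$J=\frac{1-t}{2a^{7/2}\sqrt s}+\frac{2Y}{a\sigma^2}+1_{t>0}\left[\frac{1-t}{2t^{3/2}}-\frac{2X}{a\sigma^2}\right].$$

The density $J$ is nonnegative. This is evident for $t<0$. For $0<t<1$ we have

$$X^2=4s+\frac{\sigma^2}t,\qquad Y^2=4s+\frac{\sigma^2s}a .$$

Hence $X+Y\ge4\sqrt s$ and $X^2-Y^2=\sigma^2(1-t)(a+t)/(at)$. It follows that

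$$J\ge\frac{1-t}{2t\sqrt s}\left[\sqrt{\frac st}+\frac t{a^{7/2}}-\frac{a+t}{a^2}\right]\ge\frac{1-t}{2t\sqrt s}\,(a^{1/2}-a^{-1})(1-a^{-5/2})\ge0 .$$

The second step uses $s/t\ge a$ and $t\le1$.

The other two operators have a similar structure:

$$\mathcal Fe^{-\sigma y}=(1+5\sigma-a^{-5/2})e^{-\sigma y}+2\sigma a\,\partial_\sigma e^{-\sigma y}+a^{-5/2}(e^{-\sigma y}-1), \tag{15}$$

$$pe^{-\sigma y}=\frac1{2\sqrt\pi}\int_\sigma^\infty\frac{e^{-\sigma y}-e^{-sy}}{(s-\sigma)^{3/2}}\,ds . \tag{16}$$

These formulas give a maximum principle in the variable $\sigma$. Suppose that $f\in L^2(dm/p)$ satisfies $\langle fe^{-\sigma y}\rangle\ge0$ for all $\sigma\ge0$. Let $(\mathcal A+p)u=f$ and $h(\sigma)=\langle ue^{-\sigma y}\rangle$. The function $h$ is smooth and tends to zero at infinity.

If $h$ had a negative minimum at some $\sigma$, we could evaluate

$$\langle fe^{-\sigma y}\rangle=\langle u(\mathcal A+p)e^{-\sigma y}\rangle$$

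there by (14)–(16). The derivative term vanishes, all other terms are nonpositive, and (16) contributes a strictly negative amount. At $\sigma=0$ only (16) is present, because $\mathcal A1=0$. This contradicts the hypothesis. Hence $\langle f\phi\rangle=h(0)\ge0$.

By the Hahn–Banach theorem, $\phi$ thus lies in the closed convex cone generated by the functions $e^{-\sigma y}$ in $L^2(p\,dm)$. Limits of completely monotone functions are completely monotone, and Bernstein's theorem gives

$$\phi(p)=\int_0^\infty e^{-\sigma p^2}dM(\sigma),\qquad dM\ge0, \tag{17}$$

*for all $\gamma_3,\gamma_4\ge0$.* In particular, $\phi$ is positive and decreasing. It is not constant, since a constant does not solve (11).

We also need the matrix element of $\mathcal C$ between Gaussians. Put

$$a'=1+\sigma',\qquad B=1+\sigma+\sigma',\qquad P=aa' .$$

Integrate $\nu_0e^{-\sigma y}$, $G_1$ and $G_2$ against $p^4e^{-a'y}dp$, using (8) and (13). The results are $\sqrt\pi/(4\sqrt{B+1})$ times

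$$\frac{3B+4}{B^3},\qquad\frac{2(B+2)}{PB^2},\qquad\frac1{P^2},$$

respectively. Since $P-B=\sigma\sigma'$,

$$\langle e^{-\sigma'y}\mathcal Ce^{-\sigma y}\rangle=\frac{\sqrt\pi}{4Z^2}\,\frac{\sigma\sigma'\,[(3B+4)P+B^2]}{B^3P^2\sqrt{B+1}} . \tag{18}$$

This is equivalent to the classical generating function of the hard-sphere Sonine brackets [9].

### C. Monotonicity of the thermal response

Define $\chi$ by

$$(\mathcal A+p)\chi=y-Q . \tag{19}$$

Then $\langle\chi\rangle=\langle(y-Q)\phi\rangle=0$. We show that *$\chi$ is nondecreasing*. The argument starts from the idea of stochastic monotonicity for Markov processes [11].

Restrict all integrals to $[1/L,L]$ with $L$ large. Replace the coefficient $\gamma_4$ of the derivative term in (10) by $b=\gamma_4+1/L$. The solutions are then of class $C^3$ and have zero derivative at both ends. In steps 1–3 all symbols refer to this regularized problem.

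**1. If $(\mathcal A+p)u=f$ with $f$ smooth and $u\le f'$, then $u$ is nondecreasing.** For $\psi=u'$ we have

$$(\mathcal Au)'=\tilde{\mathcal A}\psi\equiv-\tfrac b2\psi''+c_1\psi'+c_0\psi-\int|\partial_p\kappa(p,p')|\int_{p_<}^{p_>}\psi(r)\,dr\,dm(p'),$$

with bounded coefficients $c_0,c_1$. The sign of the last term follows from the monotonicity of $k$.

On the set where $\psi<0$, the equation gives $\tilde{\mathcal A}\psi=f'-u-p\psi\ge0$. Let $\psi_-=\max(-\psi,0)$. Kato's inequality [12] states that $\psi_-''\ge-1_{\psi<0}\psi''$ as measures. Together with the sign of the integral term, it yields

$$\tilde{\mathcal A}\psi_-\le-1_{\psi<0}\,\tilde{\mathcal A}\psi\le0 .$$

A primitive $v$ of $\psi_-$ is therefore nondecreasing, while $\mathcal Av$ is nonincreasing and has zero mean. Hence $\mathcal E(v,v)=\langle v\mathcal Av\rangle\le0$, and $\psi_-=0$.

Testing (11) with the negative part of $\phi$ shows that $\phi\ge0$. Step 1 then applies to $u=-\phi$, $f=-1$, so $\phi$ is nonincreasing. Consequently $0<Q\le\langle y\rangle/\langle1\rangle\le3$ for large $L$.

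**2. If $\chi$ is nondecreasing, then $\chi<2p$ everywhere.** By (10) and (19),

$$\langle(y-Q-p\chi)g\rangle=\mathcal E(\chi,g)\ge0$$

for smooth nondecreasing $g$. By approximation, the left side is nonnegative for all bounded nondecreasing $g$.

For $r\ge1$ take $g=1_{p>r}$. Then $\chi(r)$ is at most the mean of $p$ with weight $p^5e^{-p^2}$ on $[r,L]$. This is at most the root mean square of $p$ on $[r,\infty)$ with the same weight, which is

$$\left[3+\frac{r^6}{r^4+2r^2+2}\right]^{1/2}<2r .$$

For $r\le1$ take $g=-p^{-1}1_{p<r}$ and use $\langle\chi\rangle=0$. This gives

$$\chi(r)\int_r^Ldm\le\int_r^L\chi\,dm\le3\int_0^r\frac{dm}p\le\frac{3r^4}{4Z}.$$

Since $Z\int_1^\infty dm>5/(4e)>0.45$, we obtain $\chi(r)\le\frac53r^4<2r$ for large $L$.

**3. Continuation.** Replace $\mathcal E$ by $\tau\mathcal E$ with $\tau\ge1$. Steps 1 and 2 remain valid, and $\chi$ depends continuously on $\tau$ in the uniform norm. Testing (19) with $\chi$ shows that $\tau\mathcal E(\chi,\chi)$ is bounded. Thus $\chi\to0$ uniformly as $\tau\to\infty$, and $\chi<2p$ for large $\tau$.

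If this inequality failed for some $\tau$, there would be a value at which $\max(\chi-2p)=0$. There $\chi$ is nondecreasing by step 1, and step 2 gives a contradiction. So $\chi<2p$ at $\tau=1$, and $\chi$ is nondecreasing.

**4. Removal of the regularization.** The norms $\mathcal E(f,f)+\langle pf^2\rangle$ of the solutions are bounded uniformly in $L$. Their weak limits have finite norm and satisfy (11) and (19) against compactly supported test functions. By uniqueness they are the solutions of the original problem. Weak limits preserve monotonicity, which proves the claim.

The same compactness argument shows that $\eta$ is continuous on the closed quadrant $\gamma_3,\gamma_4\ge0$. Note also that $\chi$ is not constant, since it is nonzero and has zero mean.

## IV. Steady non-equilibrium state of the mixture

### A. The index η

Put $\xi=1-\eta$ and $x=1/a$. Let $\langle f\rangle_x=\langle fe^{-\sigma y}\rangle/\langle e^{-\sigma y}\rangle$, so that $\langle p^n\rangle_x=x^{n/2}\langle p^n\rangle$. By (17),

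$$\frac{\langle f\phi\rangle}{\langle\phi\rangle}=\overline{\langle f\rangle_x},$$

where the bar is an average over some probability distribution of $x\in(0,1]$. The choice $f=y$ gives

$$\overline{1-x}=\tfrac25\xi . \tag{20}$$

We test (11) with two increasing functions of zero mean, $y-\frac52$ and $w=p-2/p$. In (10) the integrands then have one sign, so the integration over $\sigma$ can be taken outside.

For the first function, $\mathcal F(y-\frac52)=3(y-\frac52)$. Differentiating (18) at $\sigma'=0$ gives

$$\langle\mathcal Cy\rangle_x=-\frac8{3Z}(1-x)\sqrt{1+x}.$$

Therefore

$$\overline{F_1}=\tfrac83\gamma_3\,\overline{(1-x)\sqrt{1+x}}+3Z\gamma_4\xi,\qquad F_1=3x^{3/2}-\tfrac52x^{1/2}. \tag{21}$$

For the second function, $\mathcal Fw=2p-2/p-2/p^3$, and

$$\xi=\frac12+\gamma_3\,\overline{\langle\mathcal Cw\rangle_x}-\frac{\gamma_4}Z\,\overline{F_2},\qquad F_2=x^{-3/2}+x^{-1/2}-2x^{1/2}. \tag{22}$$

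Both $F_1$ and $F_2$ are convex, so they lie above their tangents at $x=1$:

$$r_1\equiv F_1-\tfrac12+\tfrac{13}4(1-x)\ge0,\qquad r_2\equiv F_2-3(1-x)\ge0 . \tag{23}$$

It remains to estimate $\langle\mathcal Cw\rangle_x$. We have

$$w=\frac1{\sqrt\pi}\int_0^\infty\left[\frac{1-e^{-\sigma'y}}{2\sigma'^{3/2}}-\frac{2e^{-\sigma'y}}{\sigma'^{1/2}}\right]d\sigma' .$$

Using (18) and substituting $\sigma'=at$, $\alpha=1+t$, we get

$$-\langle\mathcal Cw\rangle_x=\frac{1-x}{4Z^2}\int_0^\infty\frac{2at+\frac12}{1+at}\cdot\frac{3\alpha+4x+\alpha^2/(1+at)}{\sqrt{x(\alpha+x)}}\,\frac{dt}{\alpha^3\sqrt t}.$$

The first factor in the integral increases with $a$. The second is at least $4\sqrt{\alpha+1}$, because $1+at\le a\alpha$ and

$$[(3+x)\alpha+4x]^2-16x(\alpha+x)(\alpha+1)=(1-x)[(9-x)\alpha^2+8x\alpha]\ge0 .$$

The integral is therefore smallest at $a=1$. There the substitution $z=1/\alpha$ gives

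$$-\langle\mathcal Cw\rangle_x\ge\frac{1-x}{Z^2}\int_0^1\frac{2z+\frac12z^2-\frac32z^3}{\sqrt{1-z^2}}\,dz=\frac{1+\pi/8}{Z^2}\,(1-x). \tag{24}$$

Insert (20), (23) and (24) into (21) and (22), and use $\sqrt{1+x}\le\sqrt2$. We obtain, *for all $\gamma_3,\gamma_4\ge0$,*

$$\boxed{\;2+\frac{32(8+\pi)}{45\pi}\gamma_3+\frac{32}{5\sqrt\pi}\gamma_4\;\le\;\frac1{1-\eta}\;\le\;\frac{13}5+\frac{32\sqrt2}{15}\gamma_3+\frac{9\sqrt\pi}4\gamma_4\equiv\Gamma\;} \tag{25}$$

The two sides are approximately $2+2.52\gamma_3+3.61\gamma_4$ and $2.6+3.02\gamma_3+3.99\gamma_4$. Hence $1/2<\eta<1$ unless both frequencies vanish, in which case $\eta=1/2$.

The quantity $1/\Gamma$ is the value of $1-\eta$ obtained with a single Sonine polynomial. Equation (25) bounds the error of that approximation at every Knudsen number:

$$1\le(1-\eta)\,\Gamma\le\frac{13}{10}. \tag{26}$$

A sharper result holds for $\gamma_3=0$, the case in which Ref. [3] integrates (1). On $(0,1]$ we have $F_1''\le\frac{23}8x^{-3/2}$ and $F_2''\ge5x^{-3/2}$, so $r_1\le\frac{23}{40}r_2$. With $\delta=1/\xi-6Z\gamma_4$, equations (21) and (22) become

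$$\frac{2\overline{r_1}}\xi=\frac{13}5-\delta,\qquad\frac{2\overline{r_2}}\xi=\frac Z{\gamma_4}(\delta-2)+6Z^2-\frac{12}5 .$$

Solving $0\le\overline{r_1}\le\frac{23}{40}\overline{r_2}$ for $\delta$, and rounding the constants in the safe direction, gives

$$\eta=1-\frac1{\delta+\frac94\sqrt\pi\,\gamma_4},\qquad 2+\frac{0.45\,\gamma_4}{\gamma_4+0.39}\le\delta\le\frac{13}5 . \tag{27}$$

For $\gamma_4\ge1$ this determines $\eta$ to within $\pm0.004$. It also shows that both constants in (26) are optimal. The left one is approached as $\gamma_4\to\infty$, and the right one is attained at $\gamma_3=\gamma_4=0$.

The hydrodynamic limit is thus approached as the inverse first power of the frequencies, and not exponentially as stated in Ref. [3]. The BGK model with the same momentum relaxation rate gives $1-\eta_{BGK}\simeq4/(3\sqrt\pi\gamma_4)$. This is three times the value that follows from (27).

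Finally, compare $(\gamma_3,\gamma_4)$ with a pair $(\tilde\gamma_3,\tilde\gamma_4)$ obtained by increasing one frequency from a positive value. Test (19) with $\tilde\phi$, test the equation for $\tilde\phi$ with $\chi$, and subtract. Since $\langle\chi\rangle=0$,

$$(\tilde\eta-\eta)\langle\tilde\phi\rangle=-(\tilde{\mathcal E}-\mathcal E)(\chi,\tilde\phi). \tag{28}$$

The difference of forms is of type (10) with a strictly positive kernel. The function $\chi$ is nondecreasing, $\tilde\phi$ is decreasing, and neither is constant. The right side is therefore positive, and continuity extends the conclusion to zero frequencies. Hence *$\eta$ is strictly increasing in $\gamma_3$ and in $\gamma_4$.*

### B. The phonon drag

**Small macrons** scatter phonons by the Rayleigh law. Then $\nu_M\propto Nq^4$ has the same dependence on $q$ as $\nu_{43}$. We may write $\nu_M/\nu_{43}=n_*/n_3$, where $n_*$ is proportional to $N$ and independent of $T$. Since $\mathcal P1=0$, the operator $\mathcal P+\nu_{43}+\nu_M$ maps the constant $n_3/(n_3+n_*)$ to $\nu_{43}$. By (12),

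$$\beta=\frac{n_3}{n_3+n_*} \tag{29}$$

for every phonon–phonon operator.

**Large macrons** scatter geometrically, with $\nu_M=\pi R^2Nc$. Let $\omega$ be the spectral measure of $\mathcal P+\nu_{43}$ in the vector $1$. It has mean $\langle\nu_{43}\rangle_4$ and no atom at zero. Then

$$\beta=\int\frac{\lambda\,d\omega(\lambda)}{\lambda+\nu_M},\qquad\left\langle\frac{\nu_{43}}{\nu_{43}+\nu_M}\right\rangle_4\le\beta\le\frac{\langle\nu_{43}\rangle_4}{\langle\nu_{43}\rangle_4+\nu_M}. \tag{30}$$

The upper bound is Jensen's inequality. The lower bound follows from $\mathcal P\ge0$ and

$$1-\beta=\nu_M\left\langle(\mathcal P+\nu_{43}+\nu_M)^{-1}1\right\rangle_4 .$$

In both cases $\beta$ decreases strictly from $1$ to $0$ as $N$ grows.

### C. The stationarity condition

Condition (5) can be written as

$$-\frac{d\ln n_3}{d\ln T}=\Theta\equiv\eta(\gamma_3,\gamma_4)+\beta\,\frac{S_{ph}}{n_3}. \tag{31}$$

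Both frequencies are proportional to $1/N$. The results above therefore show that, *at fixed $n_3$ and $T$, the exponent $\Theta$ decreases strictly with the macron density, from $1+S_{ph}/n_3$ to $1/2$.*

The first limit is the bulk condition of constant total pressure [3,4]. The second is the classical Knudsen law, with no phonon term.

Relation (2) corresponds to $\Theta=\frac12+S_{ph}/n_3$. It requires $\gamma_3,\gamma_4\ll1$ together with $\beta\simeq1$. For small macrons the latter condition means $n_*\ll n_3$. For large macrons, (30) and $\rho_3\nu_{34}=\rho_{ph}\langle\nu_{43}\rangle_4$ give

$$\beta\,\frac{S_{ph}}{n_3}\le2\gamma_4\,\frac c{v_T}, \tag{32}$$

however dilute the mixture is.

These predictions can be tested in the arrangement proposed in Ref. [3], where two containers at $T_1<T_2$ are joined through a powder. For small macrons, integration of (31) gives

$$\left(\frac{T_2}{T_1}\right)^{1/2}<\frac{n_3(T_1)}{n_3(T_2)}<\frac{T_2}{T_1}\exp\frac{S_{ph}(T_2)-S_{ph}(T_1)}{3n_*}. \tag{33}$$

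The concentration thus stays positive on the hot side, whereas (2) makes it vanish at a finite temperature. For large macrons, the bound (32) is proportional to the mean free path between them, which can be varied by changing the powder.

## V. Conclusions

The steady state of a classical superfluid mixture among macrons obeys relation (5). If phonon–macron collisions are negligible, its index satisfies the optimal bound (6) for arbitrary collision operators.

For the microscopic operators the solution has the positive expansion (17). This yields the bounds (25)–(27) at all collision frequencies and, together with (28), the strict monotonicity of the Knudsen-to-hydrodynamic transition. The phonon drag is given by (29) and (30). The earlier relations (1) and (2) are replaced by (31), which returns to the classical Knudsen law when the macron density is large.

The results of Sections III and IV are exact for the full hard-sphere operator, an arbitrary phonon–phonon operator and the leading-order form (7). Recoil corrections to (7) are not included. They change the bulk thermal conductivity by about 25–35% at 0.45–0.65 K [4], and among our results only (5) and (6) hold at all orders in recoil.
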